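\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\logit}{logit}

\begin{document}
\title{\large Sampling Dynamics and Global Convergence to the Symmetric State\\ in Hawk--Dove Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two populations that play a hawk--dove game and learn from small samples may fail to reach a pure equilibrium. Arigapudi, Heller and Schreiber showed that they converge to some mixed state whenever a certain index exceeds one. We give sharp conditions under which the limit is the symmetric state. Under payoff sampling with a common sample size, their condition turns out to be necessary and sufficient for this stronger conclusion. Under action sampling in strongly dove-favorable games, it suffices to test the population with its samples capped at a fixed size, and to require that the index exceed a second threshold. This threshold is explicit, optimal, and smaller than $e/(e-1)$. Some additional condition is unavoidable: an arbitrarily large index is compatible with arbitrarily many stable asymmetric states.
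\end{abstract}

\section{Introduction}

The hawk--dove game is a basic model of conflict over a surplus. For a concrete case, think of landlords (population 1) and tenants (population 2) who negotiate rents. A negotiator either holds out for good terms (``hawk'') or is ready to concede (``dove''). The payoffs appear in Table \ref{tab}. A hawk gains at the expense of a dove, but two hawks fail to agree.

\begin{table}[h]
\centering
\caption{The Hawk--Dove Game ($g,l\in(0,1)$)}\label{tab}
\smallskip
\begin{tabular}{c|c|c|}
 & $h$ & $d$\\\hline
$h$ & $0,\ 0$ & $1+g,\ 1-l$\\\hline
$d$ & $1-l,\ 1+g$ & $1,\ 1$\\\hline
\end{tabular}
\end{table}

In a pure equilibrium one side of the market always concedes. In a symmetric mixed state the two sides earn the same, and negotiations often break down. There may also be asymmetric mixed states, and these can be almost indistinguishable from a pure equilibrium.

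\paragraph{Revision dynamics}
Suppose that new agents choose an action after seeing a few actions of opponents (\emph{action sampling}), or a few payoffs of each of their own actions (\emph{payoff sampling}). \citet{AHS21}, henceforth AHS, attach to each environment an index $\Lambda$, a product of two truncated expectations of the sample size. Their main theorem says that if $\Lambda>1$, then every initial state other than a pure equilibrium converges to a mixed stationary state, and that this fails if $\Lambda<1$.

The theorem does not say which mixed state is reached, although its economic interpretation depends on the answer. One would like to conclude that $\Lambda>1$ makes the \emph{symmetric} state globally stable. We prove this for a natural class of environments, show that it fails in general, and find sharp conditions that restore it.

\paragraph{Global convergence to the symmetric state}
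Our first main result (Theorem \ref{thm:payoff}) concerns payoff sampling. If all agents have the same sample size, then the symmetric state is globally stable if and only if $\Lambda>1$. This holds for every sample size and every game. Global stability extends to all mixtures of the sample sizes concerned.

Under action sampling, $\Lambda>1$ requires heterogeneous samples. Our second main result (Theorem \ref{thm:action}) reduces the problem to the small ones. Cap all samples at size $k$, and check that the capped population converges to the symmetric state. In a strongly dove-favorable game, the original population then does the same, however the larger samples are distributed, provided that $\Lambda$ exceeds an explicit threshold $\Lambda^*<e/(e-1)$. The threshold cannot be lowered.

The test on the capped population can often be solved in closed form. For sample sizes $1$ and $k$, the condition of AHS asks that the share of agents with a single observation exceed $1/(k-1)$. Convergence to the symmetric state begins exactly at the share
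\begin{equation}\label{eq:alphak}
\alpha_k=\frac{k^{k/(k-1)}-k-1}{k-1}\sim\frac{\ln k}{k}.
\end{equation}
For distributions with a monotone hazard rate, the direction of monotonicity decides the outcome in strongly dove-favorable games (Theorem \ref{thm:hazard}).

\paragraph{Asymmetric mixed states}
The index alone cannot identify the limit. Theorem \ref{thm:many} constructs environments with an arbitrarily large index, a stable symmetric state, and arbitrarily many stable asymmetric states. The construction also answers a question of \citet{MS20} about random game trees.

\paragraph{Structure}
Section \ref{sec:lit} reviews earlier work and Section \ref{sec:model} sets up the model. Section \ref{sec:mixed} extends the theorem of AHS to $\Lambda=1$. Section \ref{sec:sym} contains the main results, Section \ref{sec:asym} the counterexamples, and Section \ref{sec:concl} the remaining questions. Formal proofs are in the appendix.

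\section{Related Literature}\label{sec:lit}

\paragraph{Sampling dynamics}
Action sampling goes back to \citet{San01} and \citet{OR03}, and payoff sampling to \citet{OR98} and \citet{Set00}. \citet{OST15} give conditions for convergence to a pure equilibrium under action sampling. The constant $e/(e-1)$ also arises as a limit of their one-population threshold. \citet{AHM21} prove global convergence under payoff sampling in the one-population prisoner's dilemma. Our use of the probability of a tie between two samples follows theirs.

The closest papers are AHS and its successor, \citet{AHS25}. The latter extends the action-sampling results to general coordination games. Its global theorem again concerns convergence to some mixed state. The results of AHS on the stability of the symmetric state are local, and their evidence for its global stability is numerical.

\paragraph{Random game trees}
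When the game favors doves strongly enough, stationary states correspond to fixed points of $R\circ R$, where $1-R$ is the generating function of the sample size. \citet{MS20} study this map for minimax values on Galton--Watson trees. They give the analogue of the test $\Lambda>1$, and observe that $R\circ R$ is the identity for geometric distributions. They also describe the family supported on $\{1,3\}$ numerically, with a transition near $0.598$, which is our $\alpha_3$. Measuring the slope of a response function in log-odds is an idea from reliability theory \citep{MoSh56}.

\section{Model}\label{sec:model}

\subsection{The Hawk--Dove Game and the Evolutionary Process}
We use the model of AHS. The game is that of Table \ref{tab}, and it is \emph{standard} if $g=l$. Hawk is the unique best reply when the share of hawks among the opponents is below
\[
\tau=\frac{g}{1+g-l}.
\]
Thus a small $\tau$ describes a dove-favorable game. A state $(p_1,p_2)\in[0,1]^2$ lists the shares of hawks in the two populations. It is \emph{mixed} if it lies in $(0,1)^2$ and \emph{symmetric} if $p_1=p_2$. Agents are replaced at rate one, so that
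\begin{equation}\label{eq:dyn}
\dot p_1=w(p_2)-p_1,\qquad \dot p_2=w(p_1)-p_2,
\end{equation}
where the \emph{response} $w(p)$ is the probability that a new agent who faces a share $p$ of hawks chooses hawk. Write $F=w\circ w$. The stationary states are the points $(p,w(p))$ with $F(p)=p$. They include the pure equilibria $(0,1)$ and $(1,0)$, and all the others are mixed.

\begin{defn}
A stationary state is \emph{globally stable} if it is asymptotically stable and attracts every initial state other than $(0,1)$ and $(1,0)$.
\end{defn}

\subsection{Sampling Dynamics}
The sample size $K$ of a new agent has distribution $\theta$ on the positive integers. We assume that $\sum_k\theta(k)\sqrt k<\infty$. This makes $w$ continuously differentiable (Lemma \ref{lem:smooth}), so that \eqref{eq:dyn} has unique solutions. Let $X,Y$ be independent $\mathrm{Bin}(k,p)$ variables. With ties broken in favor of dove, $w=\sum_k\theta(k)w_k$, where
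\[
w_k(p)=\begin{cases}\Pr(X<k\tau)&\text{under action sampling},\\
\Pr\big((1+g)X<gk+lY\big)&\text{under payoff sampling.}\end{cases}
\]
The \emph{index} of the environment is
\[
\Lambda=F'(0)=w'(0)w'(1)=\Big(\sum_{k<m_h}k\theta(k)\Big)\Big(\sum_{k\le m_d}k\theta(k)\Big).
\]
Here $(m_h,m_d)=\big(\frac1{1-\tau},\frac1\tau\big)$ under action sampling, and $(m_h,m_d)=\big(\frac{1+g}{1-l},\frac{1+g}{g}\big)$ under payoff sampling.

\begin{rem}\label{rem:simple}
An agent with $k\le1/\tau$ under action sampling, or with $k\le(1+g)/(g+l)$ under payoff sampling, chooses hawk exactly when $X=0$. If this applies to all agents, then $w(p)=G(1-p)$, where $G(x)=\sum_k\theta(k)x^k$.
\end{rem}

\section{Global Convergence to Mixed States}\label{sec:mixed}

We begin with a version of the theorem of AHS that covers every value of the index. The function $F$ is analytic near $0$ (Lemma \ref{lem:smooth}).

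\begin{prop}\label{prop:exact}
Under both dynamics, every trajectory converges to a stationary state. Moreover:
\begin{enumerate}
\item If the first nonzero Taylor coefficient of $F(p)-p$ at $0$ is positive, or if there is none, then every initial state other than $(0,1)$ and $(1,0)$ converges to a mixed state.
\item Otherwise both pure equilibria are asymptotically stable.
\end{enumerate}
\end{prop}

The proof is in Appendix \ref{app:exact}. For action sampling with finite support, the statement is close to Proposition 1 of \citet{AHS25}. The arguments there and in AHS use monotonicity of $w$. We avoid this property, because it can fail under payoff sampling (Remark \ref{rem:nonmon}).

Both cases occur when $\Lambda=1$. Take action sampling with $g=l=0.3$. If $\theta(1)=\theta(3)=\frac12$, then $F(p)=p-\frac34p^2+O(p^3)$. If $\theta(1)=\frac34$, $\theta(3)=\frac7{36}$ and $\theta(6)=\frac1{18}$, then $F(p)=p+\frac3{16}p^2+O(p^3)$.

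\begin{lem}\label{lem:sym}
Suppose that $w$ is strictly decreasing, as it is under action sampling, and let $(p^*,p^*)$ be the symmetric stationary state.
\begin{enumerate}
\item If $\Lambda>1$ and there is no other mixed stationary state, then $(p^*,p^*)$ is globally stable.
\item If $|w'(p^*)|>1$, then no initial state with $p_1\ne p_2$ converges to $(p^*,p^*)$.
\end{enumerate}
\end{lem}
\begin{proof}
In part 1, attraction follows from Proposition \ref{prop:exact}. For $0<p<p^*$ we have $F(p)>p$, so the square $[p,w(p)]^2$ is forward invariant. These squares shrink to $(p^*,p^*)$ as $p\uparrow p^*$, which gives stability. In part 2, $\frac{d}{dt}(p_2-p_1)=(|w'(\xi)|-1)(p_2-p_1)$ for some $\xi$ between $p_1$ and $p_2$. Hence $|p_2-p_1|$ never vanishes, and it increases near $(p^*,p^*)$.
\end{proof}

\section{Global Convergence to the Symmetric State}\label{sec:sym}

\subsection{Payoff-Sampling Dynamics}
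Call a sample size $k$ \emph{sensitive} if $k<m_h$ and $k\le m_d$. These are the sizes at which one rare observation can change an agent's choice, in both populations.

\begin{thm}\label{thm:payoff}
Under payoff sampling, suppose that $\theta(1)<1$ and that every size in $\supp\theta$ is sensitive. Then there is a unique mixed stationary state. It is symmetric and globally stable.
\end{thm}
\begin{proof}[Sketch of Proof]
A sensitive agent chooses the action whose sample contains fewer hawks, and the payoffs matter only in a tie. This pushes all mixed stationary states into a central interval. There each $w_k$ with $k\ge2$ is a contraction in log-odds, and this property survives mixing. Appendix \ref{app:payoff} gives the formal proof.
\end{proof}

\begin{cor}
Under payoff sampling with a common sample size, there is a globally stable symmetric state if and only if $\Lambda>1$.
\end{cor}
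\begin{proof}
Let $k$ be the sample size. If $k$ is not sensitive, then $\Lambda=0$ and the pure equilibria are asymptotically stable. If $k=1$, then $\Lambda=1$ and all states $(p,1-p)$ are stationary. Otherwise $\Lambda=k^2>1$ and Theorem \ref{thm:payoff} applies.
\end{proof}

\subsection{Action-Sampling Dynamics}
For the rest of Section \ref{sec:sym} we consider action sampling with $\tau\le\frac12$, so that $\Lambda=\theta(1)\sum_{n\le1/\tau}n\theta(n)$. Up to the tie-breaking rule, games with $\tau>\frac12$ are mirror images of these.

\begin{defn}
The \emph{cap} of $\theta$ at $k$ is the distribution of $\min(K,k)$. A distribution $\hat\theta$ with finite support is \emph{regular} if the response $w(p)=\sum_n\hat\theta(n)(1-p)^n$ has index greater than one, has no asymmetric mixed stationary state, and satisfies $|w'(p^*)|<1$.
\end{defn}

Regularity is a property of a single polynomial, and it does not depend on the game.

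\begin{thm}\label{thm:action}
Let $\hat\theta$ be regular, with largest sample size $k\ge3$ and $\hat\theta(1)\ge2/(k+1)$. Let $\Theta$ be the set of distributions whose cap at $k$ is $\hat\theta$. Put
\[
\lambda=\hat\theta(1)\sum_{n<k}n\hat\theta(n),\qquad \Lambda^*=\frac{e-\lambda}{e-1}.
\]
\begin{enumerate}
\item If $\theta\in\Theta$ and $\max\supp\theta\le1/\tau$, then the symmetric state is globally stable.
\item For every $c>\Lambda^*$ there is $\tau_0>0$ such that the symmetric state is globally stable whenever $\tau\le\tau_0$, $\theta\in\Theta$ and $\Lambda\ge c$.
\item Let $1<c<\Lambda^*$. If $\tau=1/M$ for a sufficiently large integer $M$, then some $\theta\in\Theta$ with $\Lambda=c$ has an asymmetric mixed stationary state.
\end{enumerate}
\end{thm}
\begin{proof}[Sketch of Proof]
Raise the cap continuously from $n$ to $n+1$. A new stationary state would have to appear at a tangency, and we show that at any tangency the change moves the two curves apart. This gives part 1. Agents with samples larger than $1/\tau$ can sustain an additional asymmetric state only if the share of hawks in one population is below $\tau$. The threshold $\Lambda^*$ is exactly what excludes such a state in the worst case, which puts the samples at $1/\tau$ and far above it. See Appendices \ref{app:cap} and \ref{app:action}.
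\end{proof}

In part 2, $\tau_0$ depends only on $\hat\theta$ and $c$. The sample sizes above $k$ may be unbounded and may depend on the game. Apart from knife-edge cases, regularity is necessary for part 1, because $\hat\theta\in\Theta$.

\subsection{Explicit Thresholds}
The simplest populations that can have $\Lambda>1$ can be solved completely. Recall $\alpha_k$ from \eqref{eq:alphak}. Its first values are $\alpha_3\approx0.598$, $\alpha_4\approx0.450$ and $\alpha_5\approx0.369$.

\begin{prop}\label{prop:two}
Let $\supp\theta=\{1,k\}$ with $3\le k\le1/\tau$, and let $\alpha=\theta(1)$.
\begin{enumerate}
\item If $\alpha\le1/(k-1)$, then every state with $p_1\neq p_2$ converges to a pure equilibrium.
\item If $1/(k-1)<\alpha<\alpha_k$, then there are exactly two asymmetric mixed stationary states. Every state with $p_1\ne p_2$, other than a pure equilibrium, converges to one of them.
\item If $\alpha\ge\alpha_k$, then the symmetric state is globally stable.
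\end{enumerate}
\end{prop}

\begin{cor}\label{cor:explicit}
The cap of $\theta$ at $k$ satisfies the hypotheses of Theorem \ref{thm:action} in each of the following cases.
\begin{enumerate}
\item $k\ge3$, $\theta(2)=\dots=\theta(k-1)=0$ and $\alpha_k<\theta(1)<1$.
\item $k=3$ and $\sqrt\gamma>\beta+\gamma/\sqrt3$, where $\beta=\Pr(K\ge2)$ and $\gamma=\Pr(K\ge3)$.
\end{enumerate}
In both cases the symmetric state is globally stable if $\max\supp\theta\le1/\tau$. It is also globally stable if $\Lambda\ge e/(e-1)$ and $\tau$ is below a bound that depends only on the cap.
\end{cor}

Both results are proved in Appendix \ref{app:two}. By Proposition \ref{prop:two}, the bound $\alpha_k$ in the corollary is optimal. By Remark \ref{rem:simple}, Proposition \ref{prop:two} and part 1 of Theorem \ref{thm:action} also hold under payoff sampling, with $(1+g)/(g+l)$ in place of $1/\tau$.

\subsection{Monotone Hazard Rates}
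The \emph{hazard rate} $\eta_n=\theta(n)/\Pr(K\ge n)$, defined when $\Pr(K\ge n)>0$, is the probability that an agent who has made $n$ observations stops sampling. It is constant for geometric distributions, decreasing for power laws, and increasing for uniform distributions on $\{1,\dots,k\}$.

\begin{thm}\label{thm:hazard}
Fix $\theta$ with a monotone, nonconstant hazard rate. For all sufficiently small $\tau$:
\begin{enumerate}
\item If the hazard rate is nonincreasing, then the symmetric state is globally stable.
\item If it is nondecreasing, then every state with $p_1\ne p_2$ converges to a pure equilibrium.
\end{enumerate}
\end{thm}
\begin{proof}[Sketch of Proof]
As $\tau\to0$, the response becomes a contraction in log-odds in the first case and an expansion in the second. See Appendix \ref{app:hazard}.
\end{proof}

\section{Stability of Asymmetric Mixed States}\label{sec:asym}

A large index does not limit the number of long-run outcomes, even when the symmetric state is locally stable.

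\begin{thm}\label{thm:many}
For any $N$ and $L$ there are a standard game and a distribution $\theta$ with finite support such that, under both dynamics, $\Lambda>L$, the symmetric state is asymptotically stable, and at least $2N$ asymmetric mixed states are asymptotically stable.
\end{thm}
\begin{proof}
Let $G_0(x)=x/(2-x)=\sum_{n\ge1}2^{-n}x^n$. The map $1-G_0$ is an involution with fixed point $t_0=2-\sqrt2$. Choose distinct $t_1,\dots,t_N\in(0,t_0)$, and put $s_i=1-G_0(t_i)$ for $0\le i\le N$. Then $G_0'(t_i)G_0'(s_i)=1$. Take a polynomial $\Delta$ that vanishes at $0$, at $1$, and at all $t_i$ and $s_i$, and that has derivative $-1$ at all $t_i$ and $s_i$. For small $\epsilon>0$, the function $G=G_0+\epsilon\Delta$ is a generating function with positive coefficients.

Under the response $w(p)=G(1-p)$, the states $(1-t_i,1-s_i)$ and their mirror images are stationary, and at each of them $0<w'(p_1)w'(p_2)<1$. The Jacobian of \eqref{eq:dyn} has eigenvalues $-1\pm\sqrt{w'(p_1)w'(p_2)}$, so these states are hyperbolic sinks. They persist under perturbations of $w$ that are $C^1$-small on compact subsets of $(0,1)$.

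Capping the distribution at a large size is such a perturbation. So is moving a small mass to a size $n$, uniformly in $n$. Make both changes, with $n$ so large that $G'(0)G'(1)>L$. Finally, choose $g=l$ so small that Remark \ref{rem:simple} applies to all agents under both dynamics.
\end{proof}

In particular, $R\circ R$ can have arbitrarily many fixed points when $1-R$ is a generating function. This answers Question (4) in Section 2.2 of the arXiv version of \citet{MS20}.

\section{Conclusion}\label{sec:concl}

An index above one keeps the populations away from the pure equilibria. Whether it leads to equal payoffs for the two populations is a separate question. It always does under payoff sampling with a common sample size. Under action sampling there are second thresholds, for the share of agents with a single observation and for the index, and we have found their exact values in the settings above.

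We have not classified all environments. Part 2 of Theorem \ref{thm:action} and Theorem \ref{thm:hazard} require a small $\tau$, and our proofs give no explicit bound on it. We do not know whether part 2 of Theorem \ref{thm:hazard} holds in every game. Under payoff sampling, general mixtures of sensitive and insensitive sample sizes remain open.

\appendix
\section{Appendix}

\subsection{Results for Binomial Random Variables}
Throughout this subsection, $q=1-p$ and $u=pq$.

\begin{lem}\label{lem:smooth}
Under both dynamics, $w$ is $C^1$ on $[0,1]$ and analytic near $0$ and $1$. Moreover, $w(0)=1$, $w(1)=0$, and $0<w<1$ on $(0,1)$.
\end{lem}
\begin{proof}
An agent who sees only doves chooses hawk, and one who sees only hawks chooses dove. This gives the last sentence. A choice depends on at most $2k$ draws, so the Cauchy--Schwarz inequality gives $|w_k'(p)|\le\sqrt{2k/u}$. Hence $w$ is $C^1$ on $(0,1)$.

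There is $c>0$, depending only on the game, such that choosing dove requires seeing at least $ck$ hawks, and choosing hawk requires seeing at least $ck$ doves. For complex $|z|\le\epsilon<1$, both $|1-w_k(z)|$ and $|w_k(1-z)|$ are therefore at most $4^k\epsilon^{ck}(1+\epsilon)^{2k}$. For small $\epsilon$ this is at most $1$ for every $k$. Thus $\sum\theta(k)w_k$ converges uniformly on complex neighborhoods of $0$ and $1$.
\end{proof}

\begin{lem}\label{lem:limit}
Let $\tau_i\to0$, and let $\theta_i(n)\to\theta(n)$ for every $n$, where $\theta$ may have total mass below one. Then the action-sampling responses converge to $\sum_n\theta(n)(1-p)^n$, in $C^1$ on compact subsets of $(0,1)$.
\end{lem}
\begin{proof}
For fixed $n$, eventually $w_n(p)=(1-p)^n$. For $p\in[\delta,1-\delta]$ and $\tau\le\delta/2$, Hoeffding's inequality gives $w_n(p)\le e^{-n\delta^2/2}$. Also $|w_n'(p)|\le nw_n(p)/u$. The contribution of large $n$ is therefore uniformly small.
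\end{proof}

Let $b_j=\binom kjp^jq^{k-j}$, and let $T_k=\sum_jb_j^2=\Pr(X=Y)$. Parseval's identity gives $T_k=\langle Z^k\rangle$, where $Z=1-4u\sin^2t$ and $\langle\cdot\rangle$ is the average over $t\in[0,\pi/2]$. Hence $T_k$ decreases in both $k$ and $u$, and
\[
T_1=1-2u,\qquad T_2=1-4u+6u^2,\qquad T_3=1-6u+18u^2-20u^3.
\]

\begin{lem}\label{lem:contract}
Let $k\ge2$ and $0\le m<k$. Let $f(p)=\frac12+\frac12\sum_j\epsilon_jb_j^2$, where $\epsilon_j=1$ for $j\le m$ and $\epsilon_j=-1$ for $j>m$. If $u\ge\frac15$, then $u|f'|<f(1-f)$.
\end{lem}
\begin{proof}
Put $v=2f-1$, so that $|v|\le T_k$. We must show that $4u|f'|+v^2<1$.

\emph{The case $k=2$.} Replacing $f(p)$ by $1-f(1-p)$ exchanges $m=0$ and $m=1$, so take $m=0$. With $x=q-p$ we have $x^2\le\frac15$ and
\[
v=\frac{x(1+x^2)}2-\frac{(1-x^2)^2}4,\qquad -4uf'=\frac{(1-x^2)(1+3x^2)}2+x(1-x^2)^2.
\]
The first term of $-4uf'$ lies in $[0.5,0.64]$, and the second has absolute value below $0.287$. For $x\ge0$ we have $|v|\le\frac14$, and $0.927+\frac1{16}<1$. For $x<0$ we have $|v|\le T_2\le0.44$, and $0.64+0.44^2<1$.

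\emph{The case $k\ge3$.} Put $V_k=-u\,dT_k/du=k(T_{k-1}-T_k)$ and $\rho_k=V_k/T_k$. Since $ub_j'=(j-kp)b_j$, we have $uf'=\sum_j\epsilon_jb_j^2(j-kp)$. Differentiating $T_k$, and applying Parseval's identity to $(b_j')$, gives
\[
\sum_jb_j^2(j-kp)=-\tfrac12(q-p)V_k,\qquad \sum_jb_j^2(j-kp)^2=kuV_k.
\]
For suitable signs that do not depend on $j$,
\[
4u|f'|+v^2\le4u|f'|+T_k|v|=\sum_j\epsilon_jb_j^2\big(\pm4(j-kp)\pm T_k\big).
\]
The Cauchy--Schwarz inequality with weights $b_j^2$ now gives
\begin{equation}\label{eq:three}
(4u|f'|+v^2)^2\le16ku\rho_kT_k^2+4|q-p|\rho_kT_k^3+T_k^4.
\end{equation}

We next bound $\rho_k$. The derivative of $\sin t\cos t\,Z^k$ has average zero, and $V_{k+1}=4u(k+1)\langle\sin^2t\,Z^k\rangle$. Together these give $V_{k+1}=2uT_k+(1-4u)V_k$. With $r_k=\frac12+(1-4u)(\rho_k-\frac12)$, this reads
\[
\frac{T_{k+1}}{T_k}=1-\frac{r_k}{k+1},\qquad \rho_{k+1}=\frac{r_k}{1-r_k/(k+1)}.
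\]
As $\rho_1=2u/(1-2u)\ge\frac12$, induction gives $r_k,\rho_k\ge\frac12$ for all $k$. It follows that $(k+\frac12)T_k^2$ is nonincreasing in $k$, and that $uT_3^2$ is nonincreasing in $u$. Since $T_3=0.36$ at $u=\frac15$, we obtain
\[
T_k\le0.36,\qquad uT_3^2\le0.02592,\qquad kuT_k^2\le3.5\times0.02592\qquad(k\ge3).
\]
On $[\frac15,\frac14]$ we have $2T_3-3V_3=(5u-1)(20u-44u^2-2)\ge0$, so $\rho_3\le\frac23$. If $k\ge3$ and $\rho_k\le\frac23$, then $r_k\le\frac8{15}$ and $\rho_{k+1}\le\frac8{13}$. Thus $\rho_k\le\frac8{13}$ for all $k\ge4$.

The first term on the right of \eqref{eq:three} is therefore below $0.830$ for $k=3$, and below $0.894$ for $k\ge4$. As $|q-p|\le1/\sqrt5$, the other two terms are below $0.056$ and $0.017$. The sum is less than one.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exact} (Convergence to Mixed States)}\label{app:exact}

\emph{Convergence.} Extend $w$ to a $C^1$ function on $\mathbb R$. The vector field \eqref{eq:dyn} has divergence $-2$. Let $\Omega$ be the $\omega$-limit set of a trajectory, and suppose that it contains a nonstationary point. Take a flow box around this point, with a transversal segment through it. As in the Poincar\'e--Bendixson theorem, the successive crossings of the segment converge monotonically to the point.

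The arc between two consecutive crossings, closed by a piece of the segment, is a Jordan curve. The flux through these curves tends to zero, so by the divergence theorem the areas they enclose tend to zero. But each curve cuts the flow box into two parts, with areas bounded away from zero, and it encloses one of them. This is a contradiction, so $\Omega$ is a connected set of stationary states.

If $\Omega$ is not a point, then its projection on the $p_1$-axis is an interval on which $F(p)=p$. Thus $w'(p_1)w'(p_2)=1$ on $\Omega$, and near $\Omega$ both derivatives have the same constant sign $\sigma$. For large times, $(\dot p_1,\sigma\dot p_2)$ then solves a linear system with positive off-diagonal coefficients. Such a system preserves the closed positive and negative quadrants, so eventually neither component changes sign. Both coordinates are eventually monotone, and $\Omega$ is a point after all.

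\emph{The pure equilibria.} By symmetry it suffices to consider $(0,1)$. Put $x=p_1$, $y=1-p_2$, $\phi(x)=1-w(x)$ and $\psi(y)=w(1-y)$. Then
\[
\dot x=\psi(y)-x,\qquad\dot y=\phi(x)-y,\qquad F=\psi\circ\phi.
\]
By Lemma \ref{lem:smooth}, $\phi$ and $\psi$ are increasing on some interval $[0,\epsilon]$. The system is therefore cooperative on $[0,\epsilon]^2$, and Kamke's comparison principle applies \citep[Chapter 3]{Smi95}.

In case 1, $F(x_0)\ge x_0$ for small $x_0>0$, so the constant $(x_0,\phi(x_0))$ is a subsolution. A trajectory that does not start at a pure equilibrium is mixed at all positive times. If it converged to the origin, then from some time on it would stay in $[0,\epsilon]^2$, above one of these subsolutions. This is impossible.

In case 2, $F(x_0)<x_0$ for small $x_0>0$. The boxes $[0,x_0]\times[0,\phi(x_0)]$ are then forward invariant, and they contain no stationary state but the origin. Hence the origin is asymptotically stable.\qed

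\subsection{Proof of Theorem \ref{thm:payoff} (Payoff Sampling)}\label{app:payoff}

Let $k$ be sensitive. If $X\le Y-1$, then $(1+g)X-lY\le(1+g-l)k-(1+g)<gk$, and the agent chooses hawk. If $X\ge Y+1$, then $(1+g)X-lY\ge1+g\ge gk$, and she chooses dove. If $X=Y$, she chooses hawk exactly when $X<k\tau$. Therefore
\begin{equation}\label{eq:tie}
w_k(p)=\tfrac12+\tfrac12\sum_{j<k\tau}b_j^2-\tfrac12\sum_{j\ge k\tau}b_j^2.
\end{equation}
This has the form treated in Lemma \ref{lem:contract}, and $w_1(p)=1-p$.

Write $\|p\|=\min(p,1-p)$, and let $J=\{p:p(1-p)\ge\frac15\}=[\kappa,1-\kappa]$, where $\kappa<0.277$. For $k\ge2$, \eqref{eq:tie} gives
\[
\|w_k(p)\|\ge\tfrac12(1-T_2)=u(2-3u).
\]
On $J$ the right side is at least $0.28>\kappa$. For $0<\|p\|<\kappa$ it exceeds $0.723\times1.4\,\|p\|>\|p\|$. The function $\|\cdot\|$ is concave and $\theta(1)<1$. Hence $w(J)\subseteq J$, and $\|w(p)\|>\|p\|$ whenever $0<\|p\|<\kappa$. It follows that every mixed stationary state lies in $J^2$.

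Since $u|w_1'|=w_1(1-w_1)$, Lemma \ref{lem:contract} and the concavity of $x(1-x)$ give
\[
u|w'|\le\sum_k\theta(k)\,u|w_k'|<\sum_k\theta(k)\,w_k(1-w_k)\le w(1-w)\quad\text{on }J.
\]
Thus $w$ is a strict contraction of $J$ in the coordinate $\logit p=\ln\frac p{1-p}$. So $F$ has a unique fixed point $p^*$ in $J$, with $w(p^*)=p^*$ and $|w'(p^*)|<1$. The eigenvalues $-1\pm w'(p^*)$ at $(p^*,p^*)$ are negative. Finally, $\Lambda=(\mathbb EK)^2>1$, and Proposition \ref{prop:exact} gives global attraction.\qed

\begin{rem}\label{rem:nonmon}
Let $g=1/k^2$ and $l=1-1/k$. Then $k$ is sensitive and $\tau=1/(k+1)$, so $w_k=\frac12-\frac12T_k+q^{2k}$. Since $T_k\sim(4\pi ku)^{-1/2}$, we have $w_k(\frac14)<w_k(\frac12)$ for large $k$. The response is therefore not monotone, contrary to Fact 1 of AHS.
\end{rem}

\subsection{Raising the Cap}\label{app:cap}

Here we allow $K=\infty$. We write $G(x)=\mathbb Ex^K$ for $x\in[0,1)$ and $R=1-G$, and we denote the fixed point of $R$ by $x^*$. The variable $x=1-p$ is a share of doves. Call $(t,s)$, with $0<t\le s<1$, a \emph{neutral pair} of $G$ if
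\[
R(t)=s\quad\text{and}\quad\int_0^1G'\big(t+v(s-t)\big)\,dv=1.
\]
For $t<s$ this says that $R(t)=s$ and $R(s)=t$. For $t=s$ it says that $s=x^*$ and $G'(s)=1$. The condition is preserved under $C^1$ limits, provided that the pairs stay in a compact subset of $(0,1)^2$.

If $G$ is a polynomial with $G(1)=1$, $G'(0)G'(1)>1$ and no neutral pair, then
\begin{equation}\label{eq:reg}
R(R(x))>x\quad\text{for }0<x<x^*,\qquad\text{and}\qquad G'(x^*)<1.
\end{equation}
So these conditions are equivalent to regularity.

Let $\hat\theta$ be as in Theorem \ref{thm:action}, with generating function $\hat G$, and put $\alpha=\hat\theta(1)$. Since $\alpha\hat G'(1)>1$, we can fix $\delta\in(0,\frac1{4k}]$ such that
\begin{equation}\label{eq:corner}
\alpha\big(1-\hat G(1-p)\big)>p\quad\text{for }0<p\le\delta.
\end{equation}

\begin{lem}\label{lem:cap}
If $\min(K,k)$ has distribution $\hat\theta$, then $G$ has no neutral pair. In particular, if $K$ is bounded, then its distribution is regular.
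\end{lem}
\begin{proof}
Every such $G$ satisfies $\alpha x\le G(x)\le\hat G(x)\le x$. At a neutral pair, $1-s=G(t)\ge\alpha t\ge\alpha(1-\hat G(s))$. By \eqref{eq:corner}, $1-s>\delta$, and so $t=1-G(s)>\delta$. Thus all neutral pairs lie in $[\delta,1-\delta]^2$. If $K$ is bounded, then also $G'(0)G'(1)\ge\alpha\hat G'(1)>1$.

Let $G_n$ be the generating function of $\min(K,n)$. We first show by induction that $G_n$ is regular for every $n\ge k$. Suppose that $G_n$ is regular, and put $\Delta(x)=x^n(1-x)$. For $0\le\epsilon\le\Pr(K>n)$, the functions $G_n-\epsilon\Delta$ are generating functions of degree at most $n+1$ with cap $\hat\theta$. The last of them is $G_{n+1}$.

Suppose that one of them has a neutral pair $(t,s)$. By compactness we may take $\epsilon$ minimal, and then $\epsilon>0$. In Cases 1 and 2, $G$ denotes this function. Property \eqref{eq:reg} holds for all smaller $\epsilon$. Put
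\[
A=\frac{n+1}2,\qquad B=\frac{n-1}2\ge1,\qquad\text{so that }\alpha\ge\frac1A.
\]

\emph{Case 1: $t<s$.} By continuity, $R(R(x))-x$ is nonnegative near $t$, and it vanishes at $t$. Hence $G'(s)G'(t)=1$. By minimality, its derivative in $\epsilon$ at $x=t$ is nonpositive. This derivative equals $\Delta(s)-G'(s)\Delta(t)$. With $z=s/t>1$, we conclude that
\begin{equation}\label{eq:tangent}
z^n\le G'(s)\,\frac{1-t}{1-s}.
\end{equation}

We bound both factors. Convexity gives $G'(t)\le1$, and the bound on the degree gives $G'(s)-\alpha\le z^n(G'(t)-\alpha)$. Writing $Z=z^B$, so that $z^n=zZ^2$, we get
\[
G'(s)^2=\frac{G'(s)}{G'(t)}\le z^n-\alpha(z^n-1)\le\frac{1+Bz^n}{A}<\frac{z(1+BZ^2)}A.
\]
Also, by Bernoulli's inequality,
\[
\frac{1-t}{1-s}=1+\frac{s-t}{G(t)}\le1+A(z-1)\le\min\Big\{z^A,\ \frac{AZ-1}B\Big\}.
\]
Since $(AZ-1)(1+BZ^2)=ABZ^3-(Z-1)(BZ-1)\le ABZ^3$, the square of the right side of \eqref{eq:tangent} is less than $z^{A+1}Z^3=z^{2n}$. This contradicts \eqref{eq:tangent}.

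\emph{Case 2: $t=s$.} The quantity $G'(x^*)$ reaches $1$ from below, so its derivative in $\epsilon$ is nonnegative. As $dx^*/d\epsilon=\Delta(s)/2$, this derivative equals
\[
\frac{G''(s)\Delta(s)}2-\Delta'(s)=\frac{\Delta(s)}s\Big(\frac{sG''(s)}2+\frac s{1-s}-n\Big).
\]
We have $sG''(s)\le n(1-\alpha)\le nB/A$ and $s/(1-s)=s/G(s)\le A$. The bracket is therefore at most $-B/(n+1)<0$, a contradiction. This completes the induction, and proves the lemma for bounded $K$.

\emph{Unbounded $K$.} Let $G$ again be the generating function of $K$, and suppose that $(t,s)$ is a neutral pair. Put
\[
\Delta_N(x)=G_N(x)-G(x)=\sum_{n\ge N}\Pr(K>n)\,x^n(1-x)\in(0,x^N],\qquad R_N=1-G_N.
\]
If $t<s$, let $t'=t-\Delta_N(t)/\alpha$. For large $N$ we have $t'>0$ and
\[
\frac{\Delta_N(s)}{\Delta_N(t)}\ge\Big(\frac st\Big)^N\frac{1-s}{1-t}\ge\frac1\alpha.
\]
Since $G_N'\ge\alpha$, we have $R_N(t')\ge s>t'$. Hence $R_N(R_N(t'))\le R_N(s)=t-\Delta_N(s)\le t'$. This contradicts \eqref{eq:reg} for $G_N$.

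If $t=s$, let $x_N\le s$ be the fixed point of $R_N$. Then $s-x_N=G_N(x_N)-G(s)\le\Delta_N(x_N)$. For large $N$ it follows that
\[
G_N'(x_N)=G'(x_N)+\Delta_N'(x_N)\ge1+\Delta_N(x_N)\Big(N-\frac1{1-s}-G''(s)\Big)>1.
\]
This again contradicts \eqref{eq:reg}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:action} (Action Sampling)}\label{app:action}

Part 1 follows from Remark \ref{rem:simple}, Lemma \ref{lem:cap} and Lemma \ref{lem:sym}.

\emph{Part 2.} Keep $\alpha$ and $\delta$ from Appendix \ref{app:cap}, and let $\tau<\delta$. Since $w(1-x)\ge\alpha x$, we have $F(p)\ge\alpha(1-w(p))$. We claim that $F(p)>p$ on $(0,\delta]$ when $\tau$ is small.

First let $p\le\tau$. Then $1-(1-p)^n$ is at least $np(1-k\tau)$ for $n<k$, and at least $1-e^{-np}\ge np(1-1/e)$ for $k\le n\le1/\tau$. Hence
\[
\frac{F(p)}p\ge\lambda(1-k\tau)+(\Lambda-\lambda)(1-1/e).
\]
Since $\Lambda\ge c>\Lambda^*$, the right side exceeds $1$ once $\tau$ is below a bound that depends only on $\hat\theta$ and $c$. In particular, $\Lambda>1$.

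Next let $\tau<p\le\delta$. An agent with $n\ge k$ chooses dove with probability at least $1-(1-p)^k$. This is clear if $n\le1/\tau$. If $n>1/\tau$, we use the inequality of \citet{GM14}: $\Pr(\mathrm{Bin}(n,\tau)\ge n\tau)>\frac14$ whenever $\tau>1/n$. The agent then chooses dove with probability at least $\frac14\ge kp\ge1-(1-p)^k$. Thus $1-w(p)\ge1-\hat G(1-p)$, and \eqref{eq:corner} proves the claim.

Both coordinates of any mixed stationary state therefore lie in $[\delta,1-\alpha\delta]$. Suppose that part 2 fails. By Lemma \ref{lem:sym}, there are $\tau_i\to0$ and $\theta_i\in\Theta$ with asymmetric stationary states in this range. Pass to a subsequence along which these states and all the numbers $\theta_i(n)$ converge, and assign any lost mass to $K=\infty$. The limit distribution has cap $\hat\theta$. By Lemma \ref{lem:limit}, its generating function has a neutral pair. This contradicts Lemma \ref{lem:cap}.

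\emph{Part 3.} The assumption $1<c<\Lambda^*$ implies $\lambda<1$. Let $\theta$ agree with $\hat\theta$ below $k$, put $\theta(M)=(c-\lambda)/(\alpha M)$, and place the remaining mass at $M^3$. For large $M$ we have $\theta\in\Theta$ and $\Lambda=c$. Fix $y\in(0,1)$. By Hoeffding's inequality, the agents with sample size $M^3$ make an exponentially small contribution to $1-w(y/M)$ and to $F(y/M)$. Therefore
\[
\lim_{M\to\infty}M\,F(y/M)=\lambda y+(c-\lambda)(1-e^{-y}).
\]
As $c<\Lambda^*$, the limit is less than $y$ when $y$ is close to $1$. But $F(p)>p$ near $0$. So for large $M$ the function $F$ has a fixed point $p\in(0,1/M)$. The corresponding state is asymmetric, since $w(p)\ge\alpha(1-p)>p$.\qed

\subsection{Proofs of Proposition \ref{prop:two} and Corollary \ref{cor:explicit} (Thresholds)}\label{app:two}

Let $G$ be a polynomial generating function, with $\alpha=G'(0)<1$ and $\mu=G'(1)$. The function $D(x)=x-G(x)$ is strictly concave on $[0,1]$ and vanishes at both ends. Let its maximum be $c_0=D(s_0)$. For $c\in[0,c_0]$, let $t(c)\le s(c)$ be the solutions of $D=c$ in $[0,1]$. The neutral pairs are exactly the pairs $(t(c),s(c))$, $c>0$, for which
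\[
Q(c):=\frac{s(c)+t(c)-1}{c}=1.
\]
We have $Q(0+)=\frac1{1-\alpha}-\frac1{\mu-1}$, so $Q(0+)-1$ has the sign of $\alpha\mu-1$. Also, $Q(c_0)-1$ has the sign of $s_0+G(s_0)-1$, which is the sign of $1-G'(x^*)$. If $s+t$ is strictly concave in $c$, then $Q$ is strictly decreasing. In that case $G$ is regular exactly when $Q(c_0)>1$.

\emph{Two sample sizes.} Here $D(x)=(1-\alpha)(x-x^k)$. Implicit differentiation gives
\[
(s+t)''=\frac{|D''(t)|}{D'(t)^3}-\frac{|D''(s)|}{|D'(s)|^3}.
\]
Put $x=t/s\in(0,1)$ and $a=(k-2)/3$. The second derivative is negative if and only if $x^a|D'(s)|<D'(t)$. As $s^{k-1}=(1-x)/(1-x^k)$, this is equivalent to
\[
P(x):=1-(k-1)x^a+kx^{a+1}-kx^{k-1}+(k-1)x^k-x^{a+k}>0.
\]
With $x=e^{-2y}$ and $k=3a+2$,
\[
\frac{P(x)}{2x^{(a+k)/2}}=\sinh\big((4a+2)y\big)-(3a+1)\sinh\big((2a+2)y\big)+(3a+2)\sinh(2ay).
\]
The right side is odd in $y$, and its coefficients of $y$ and $y^3$ vanish. So $P$ has a zero of order at least five at $x=1$. By Descartes' rule of signs for real exponents, a sum of six distinct powers has at most five positive zeros, counted with multiplicity. Since $P(0)=1$, we conclude that $P>0$ on $(0,1)$.

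Thus $Q$ is strictly decreasing. Moreover, $s_0=k^{-1/(k-1)}$, and
\[
\alpha\mu-1=(1-\alpha)\big((k-1)\alpha-1\big),\qquad Q(c_0)=\frac{1-\alpha_k}{1-\alpha}.
\]
In the three cases of Proposition \ref{prop:two}, the equation $Q=1$ therefore has no, one, and no solution in $(0,c_0)$, respectively. We have $G'(x^*)>1$ in the first two cases, and $\Lambda>1$ in the last two. The proposition now follows from Proposition \ref{prop:exact} and Lemma \ref{lem:sym}.

\emph{Corollary \ref{cor:explicit}, case 1.} The cap is regular by the above. It remains to check that $\alpha_k\ge2/(k+1)$. This is equivalent to $(k-1)\ln(1+x)\le\ln k$, where $x=\frac{3k-1}{k(k+1)}$. Since $\ln(1+x)\le x/\sqrt{1+x}$ and $k(k+1)(k^2+4k-1)\ge k^2(k+2)^2$, the left side is at most
\[
\frac{(k-1)(3k-1)}{k(k+2)}=3+\frac1{2k}-\frac{21}{2(k+2)}.
\]
This is below $\ln k$ for $k=3,4,5,6$, and its derivative is below $1/k$ for $k\ge6$.

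\emph{Corollary \ref{cor:explicit}, case 2.} For the cap at $3$ we have $D(x)=x(1-x)(\beta+\gamma x)$, with $\gamma>0$. The equation $D=c$ has a third root $r(c)\le-\beta/\gamma$. In that region $D$ is decreasing and strictly convex, so $r$ is strictly convex. The sum of the three roots is constant, and hence $s+t$ is strictly concave.

The equation $D'(s_0)=0$ gives $Q(c_0)=\gamma/(\beta+\gamma s_0)^2$. Also $s_0\le1/\sqrt3$, because $D$ is a nonnegative combination of $x-x^2$ and $x-x^3$. The hypothesis thus implies $Q(c_0)>1$. It also implies $\beta<\sqrt\gamma-\gamma/\sqrt3\le\sqrt3/4$, so $\theta(1)>\frac12$.

The final assertions of the corollary follow from Theorem \ref{thm:action}, since $\Lambda^*<e/(e-1)$.\qed

\subsection{Proof of Theorem \ref{thm:hazard} (Monotone Hazard Rates)}\label{app:hazard}

Put $S_n=\Pr(K\ge n)$ and $\mu=\mathbb EK\le\infty$. For $x\in(0,1)$, let
\[
H(x)=\frac{G(x)/x}{(1-G(x))/(1-x)}=\frac{\sum_n\eta_nS_nx^{n-1}}{\sum_nS_nx^{n-1}}.
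\]
Then $xH'(x)$ is the covariance of $\eta_n$ and $n$ under weights proportional to $S_nx^{n-1}$. So $H'<0$ in case 1 and $H'>0$ in case 2. Since $H(0+)=\theta(1)$ and $H(1-)=1/\mu$, we have $\theta(1)\mu>1$ in case 1 and $\theta(1)\mu<1$ in case 2.

We first confine the mixed stationary states. In case 1, choose $n_0$ with $\theta(1)\sum_{n\le n_0}n\theta(n)>1$. For $\tau\le1/n_0$ we have $\Lambda>1$ and
\[
F(p)\ge\theta(1)\sum_{n\le n_0}\theta(n)\big(1-(1-p)^n\big).
\]
In case 2, $\mathbb EK^2<\infty$. For $\tau\le\frac12$, union bounds give $1-w(p)\le\mu p$ and $w(1-x)\le\theta(1)x+x^2\,\mathbb EK^2$. In both cases there is $\delta>0$, independent of small $\tau$, such that $F$ has no fixed point in $(0,\delta]$. Let $n_1=\min\supp\theta$ and $\tau\le1/n_1$. The coordinates of every mixed stationary state then lie in the interval $J=[\delta,1-\theta(n_1)\delta]$.

We have $\logit G(x)=\logit x+\ln H(x)$. So for the response $G(1-p)$, the absolute slope in log-odds,
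\[
\frac{p(1-p)|w'(p)|}{w(p)(1-w(p))},
\]
is everywhere below $1$ in case 1, and everywhere above $1$ in case 2. By Lemma \ref{lem:limit}, the same holds on $J$ for the true response when $\tau$ is small.

An asymmetric stationary state in $J^2$ would force this slope to average $1$ between its two coordinates, so there is none. At $p^*$ the slope equals $|w'(p^*)|$. Both conclusions now follow from Proposition \ref{prop:exact} and Lemma \ref{lem:sym}.\qed

\end{document}
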